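# A short proof of the jackknife multiplier bootstrap coupling for U-processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Kato proved that the supremum of the jackknife multiplier bootstrap of a U-process can be coupled with a Gaussian supremum that is independent of the data. We give a short, self-contained proof. The original argument estimates the sum of squared jackknife errors. We keep these errors linear and attached to their multipliers, so that one elementary inequality for products of empirical measures controls them. The proof gives a stronger theorem: a single explicit coupling, an error bound in $L^1$, and no growth conditions.

## 1. The result

### Setting

We use the setting of [1]. Let $r\ge2$ and $n\ge r+1$. Let $X=(X_1,\dots,X_n)$ be an i.i.d. sample from a law $P$ on $S$. Let $\xi_1,\dots,\xi_n$ be standard normal and let $U$ be uniform on $(0,1)$. All these variables are independent.

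Let $\mathcal H$ be a class of symmetric measurable functions on $S^r$ with a symmetric measurable envelope $H$. For $1\le k\le r$, write $h_k=P^{r-k}h$ for the function on $S^k$ obtained by integrating out $r-k$ arguments. Put
$$H_k=P^{r-k}H,\qquad \mathcal H_k=\{h_k:h\in\mathcal H\},\qquad G=H_1,\qquad \mathcal G=\mathcal H_1 .$$
For $f$ on $S^k$, $\|f\|_p$ is the $L^p(P^k)$ norm. For a measure $\mu$, $\|f\|_\mu$ is the $L^2(\mu)$ norm. We assume the following.

**(PM)** There is a countable $\mathcal H'\subset\mathcal H$ such that every $h\in\mathcal H$ is a pointwise limit of a sequence in $\mathcal H'$.

**(VC)** Every $H_k$ is everywhere finite and $\|H\|_2<\infty$. There are $A\ge e$ and $v\ge1$ such that, for every finitely discrete probability $Q$ and every $\varepsilon\in(0,1]$, at most $(A/\varepsilon)^v$ closed $L^2(Q)$-balls of radius $\varepsilon\|H\|_Q$ suffice to cover $\mathcal H$.

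**(M)** For some $q\in[4,\infty]$, some positive constants $\sigma_{\mathfrak g},b_{\mathfrak g},\sigma_{\mathfrak h},b_{\mathfrak h}$, and all $g\in\mathcal G$ and $h\in\mathcal H$,
$$\|g\|_2\le\sigma_{\mathfrak g},\quad \|g\|_4^2\le\sigma_{\mathfrak g}b_{\mathfrak g},\quad \|G\|_q\le b_{\mathfrak g},\quad \|h_2\|_2\le\sigma_{\mathfrak h},\quad \|H_2\|_q\le b_{\mathfrak h}.$$

These assumptions are implied by conditions (PM), (VC) and (MT) of [1], where $\sigma_{\mathfrak g}$ is written $\overline\sigma_{\mathfrak g}$. Set
$$K=v\log(A\vee n)\ge1,\qquad \chi_n=\sum_{k=3}^r n^{-(k-1)/2}K^{k/2}\|H_k\|_2 .$$
An empty sum is $0$, and $1/\infty=0$.

Let $I_{n,r}$ be the set of $r$-tuples of distinct indices in $\{1,\dots,n\}$. The jackknife estimate $\hat g_i(h)$ of $h_1(X_i)$ is the average of $h(X_{i_1},\dots,X_{i_r})$ over the tuples in $I_{n,r}$ with $i_1=i$. The U-statistic is $U_n(h)=n^{-1}\sum_i\hat g_i(h)$. The bootstrap process and its supremum are
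$$\mathbb U^\sharp(h)=\frac1{\sqrt n}\sum_{i=1}^n\xi_i\{\hat g_i(h)-U_n(h)\},\qquad Z^\sharp=\sup_{h\in\mathcal H}\mathbb U^\sharp(h).$$
The target is $Z=\sup_{g\in\mathcal G}W(g)$, where $W$ is the centered Gaussian process with covariance $\operatorname{Cov}_P(g,g')$. As in [1], we take the version of $W$ with bounded, $L^2(P)$-continuous paths given by Dudley's criterion.

### The known result

The main theorem of [1] is the following. It involves the additional parameter
$$\nu_{\mathfrak h}=\Big\|\int H_2(\cdot,x)H_2(x,\cdot)\,dP(x)\Big\|_{q/2}^{1/2}.$$

**Theorem A** (Chen and Kato [1, Theorem 3.1]). *Assume conditions (PM), (VC) and (MT) of [1]. Assume also that each of*
$$t_1=\frac{\sigma_{\mathfrak h}K^{1/2}}{n^{1/2}},\quad t_2=\frac{b_{\mathfrak h}K^{3/2}}{n^{1-1/q}},\quad t_3=\chi_n,\quad t_4=\frac{\nu_{\mathfrak h}K}{n^{3/4-1/q}},\quad t_5=\frac{(\sigma_{\mathfrak h}b_{\mathfrak h})^{1/2}K^{3/4}}{n^{3/4}}$$
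*is at most $\sigma_{\mathfrak g}$. Put*
$$\varpi_n=\frac{\{(b_{\mathfrak g}\vee\sigma_{\mathfrak h})\sigma_{\mathfrak g}K^{3/2}\}^{1/2}}{n^{1/4}}+\frac{b_{\mathfrak g}K}{n^{1/2-1/q}}+\sum_{j=2}^5(\sigma_{\mathfrak g}t_jK)^{1/2}.$$
*For every $\gamma\in(0,1)$ there is a random variable $\tilde Z_\gamma$ with $\mathcal L(\tilde Z_\gamma\mid X)=\mathcal L(Z)$ and*
$$\mathbb P\big(|Z^\sharp-\tilde Z_\gamma|>C\gamma^{-3/2}\varpi_n\big)\le C'(\gamma+n^{-1}),$$
*where $C$ and $C'$ depend only on $r$.*

### What is new

**Theorem 1.** *Assume (PM), (VC) and (M). There is a random variable $\tilde Z$ with $\mathcal L(\tilde Z\mid X)=\mathcal L(Z)$ and $\mathbb E|Z^\sharp-\tilde Z|\le C_r\delta_n$, where $C_r$ depends only on $r$ and*
$$\delta_n=\frac{(\sigma_{\mathfrak g}b_{\mathfrak g})^{1/2}K^{3/4}}{n^{1/4}}+\frac{b_{\mathfrak g}K}{n^{1/2-1/q}}+\frac{\sigma_{\mathfrak h}K}{n^{1/2}}+\frac{b_{\mathfrak h}K^{3/2}}{n^{1-1/q}}+\chi_n .$$

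**Theorem 1 implies Theorem A.** The last three terms of $\delta_n$ are $t_1K^{1/2}$, $t_2$ and $t_3$. If $t_j\le\sigma_{\mathfrak g}$, then $t_j\le t_jK^{1/2}\le(\sigma_{\mathfrak g}t_jK)^{1/2}$. Also, $(\sigma_{\mathfrak g}t_1K)^{1/2}$ is at most the first term of $\varpi_n$. Hence $\delta_n\le2\varpi_n$, and Markov's inequality gives
$$\mathbb P\big(|Z^\sharp-\tilde Z|>2C_r\gamma^{-1}\varpi_n\big)\le\gamma\qquad\text{for all }\gamma\in(0,1).\qquad\square$$

Thus one coupling serves every $\gamma$, and $\gamma^{-3/2}$ improves to $\gamma^{-1}$. The growth conditions, the terms involving $t_4$ and $t_5$, and the additive $n^{-1}$ all disappear.

### Comparison with the earlier proof

The proof in [1] is the only proof of Theorem A that I know. It follows the scheme of Chernozhukov, Chetverikov and Kato [2] for empirical processes. Finite classes with $r=2$ had been treated by Chen [3]. Later work gives limit theorems for multiplier U-processes [4], sharper maximal inequalities for finite classes [5], and maximal inequalities for exchangeable arrays [6].

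Write $\rho_i(h)=\hat g_i(h)-h_1(X_i)$ for the jackknife error. Chen and Kato compare the covariances of $\mathbb U^\sharp$ and $W$, so they must bound $\sup_h n^{-1}\sum_i\rho_i(h)^2$. Expanding the square produces further U-processes of orders two and three over new function classes. To bound these they prove local maximal inequalities, using decoupling theorems, chaining for Rademacher chaos, the contraction principle and the Hoffmann-Jørgensen inequality. The coupling then requires four good events, Gaussian concentration and a conditional Strassen–Dudley theorem.

Three changes remove all of this.

1. We bound the linear expression $n^{-1/2}\sum_i\xi_i\rho_i(h)$ and never square the jackknife error. This expression is an average of products of independent random measures.
2. Such products need no chaining. The quantity $K$ already contains $\log n$, so a single net of mesh $n^{-r}$ costs only a constant.
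3. We work throughout with the $L^1$ Wasserstein distance on the line. Errors then add in expectation, and the coupling is the quantile coupling.

**Credit.** The individual devices have precedents. Replacing estimated influence functions by true ones is a familiar step in bootstrap theory; see [7] for a recent instance. Averaging over permutations goes back to Hoeffding [8], and the block form used here appears in Ritzwoller and Syrgkanis [9, Lemma 2.3]. Lemma 1 is a variant of [10, Lemmas A.1 and A.2]. In Lemma 2, the cyclic diagonals appear in [6], and the self-bounding step is an elementary form of the one in [1, 11]. Lemma 3 is a Wasserstein form of [2, Theorem 3.2], proved by Chatterjee's smooth-maximum interpolation [12]. The proof below assumes none of these results. It uses only the following textbook facts.

## 2. Standard facts

**(F1) Symmetrization.** For a finite class of $P$-integrable functions,
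$$\mathbb E\max_f\Big|\sum_i\{f(X_i)-Pf\}\Big|\le\sqrt{2\pi}\;\mathbb E\max_f\Big|\sum_i\xi_if(X_i)\Big|.$$
This is the usual inequality with random signs [13, Lemma 2.3.1], followed by Jensen's inequality in the variables $|\xi_i|$.

**(F2) Gaussian moments.** We have $\|\xi_1\|_{L^s}\le\sqrt s$ for $s\ge2$. The expected maximum of $N$ centered Gaussian variables with variances at most $\sigma^2$ is at most $\sigma\sqrt{2\log N}$.

**(F3) Gaussian integration by parts.** Let $Y,Y'$ be independent centered Gaussian vectors with covariance matrices $\Sigma,\Sigma'$. If $\Psi$ is smooth with bounded first and second derivatives, then
$$\mathbb E\Psi(Y)-\mathbb E\Psi(Y')=\frac12\int_0^1\sum_{j,l}(\Sigma_{jl}-\Sigma'_{jl})\,\mathbb E\,\partial_{jl}\Psi\big(\sqrt t\,Y+\sqrt{1-t}\,Y'\big)\,dt .$$

**(F4) Quantiles.** For real random variables $T,T'$ with distribution functions $\Phi,\Phi'$, put
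$$d(T,T')=\int_{\mathbb R}|\Phi-\Phi'|=\int_0^1|\Phi^{-1}-(\Phi')^{-1}| .$$
For integrable variables, $d(T,T')$ is the supremum of $|\mathbb E\varphi(T)-\mathbb E\varphi(T')|$ over 1-Lipschitz $\varphi$. In particular, $d(T,T')\le\mathbb E|T-T'|$. If $U$ is uniform and independent of $T$, then $V=(1-U)\Phi(T-)+U\Phi(T)$ is uniform and $T=\Phi^{-1}(V)$ almost surely [14].

From now on, $\lesssim$ hides a constant depending only on $r$.

## 3. Three lemmas

Let $\mathcal F$ be a finite class of measurable functions with a finite envelope $F$. An *$(\varepsilon,\mu)$-net* is a subset $\mathcal N\subset\mathcal F$ such that every $f\in\mathcal F$ is within $L^2(\mu)$-distance $\varepsilon\|F\|_\mu$ of a member of $\mathcal N$. Call $\mathcal F$ *$a$-small* if it has an $(\varepsilon,\mu)$-net of size at most $(A/\varepsilon)^{av}$ for every $\varepsilon\in(0,1]$ and every finite measure $\mu$ with $\|F\|_\mu<\infty$.

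**Lemma 1 (nets).**

*(a) If $\mathcal H$ is finite and satisfies (VC), then each $\mathcal H_k$ is 2-small with envelope $H_k$.*

*(b) If $\mathcal F$ is $a$-small, then $\{ff':f,f'\in\mathcal F\}$ and $\{f^2:f\in\mathcal F\}$ are $4a$-small with envelope $F^2$.*

*Proof.* (a) We may assume $\|H_k\|_\mu>0$. Define a probability measure on $S^k\times S^{r-k}$, concentrated on $\{H>0\}$, by
$$\lambda(dx,dy)=\|H_k\|_\mu^{-2}\,H_k(x)H(x,y)\,\mu(dx)P^{r-k}(dy).$$
Cauchy–Schwarz in $y$ gives
$$\|h_k-h_k'\|_\mu\le\|H_k\|_\mu\,\|(h-h')/H\|_\lambda .$$
Take a maximal subset $\mathcal N\subset\mathcal H$ whose distinct members satisfy $\|(h-h')/H\|_\lambda>\varepsilon$. By the last display, its image in $\mathcal H_k$ is an $(\varepsilon,\mu)$-net.

By the law of large numbers, these finitely many strict inequalities also hold for the empirical measure $\lambda'$ of some sample from $\lambda$. Let $Q$ be the probability proportional to $H^{-2}\lambda'$. The inequalities then read $\|h-h'\|_Q>\varepsilon\|H\|_Q$. So a ball of radius $\varepsilon\|H\|_Q/2$ contains at most one member of $\mathcal N$, and $|\mathcal N|\le(2A/\varepsilon)^v\le(A/\varepsilon)^{2v}$.

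(b) We have $|ff'-f_0f_0'|\le F|f-f_0|+F|f'-f_0'|$. Hence the products, or the squares, of the members of an $(\varepsilon/2,F^2\mu)$-net of $\mathcal F$ form an $(\varepsilon,\mu)$-net of the new class. Its size is at most $(2A/\varepsilon)^{2av}\le(A/\varepsilon)^{4av}$. $\square$

The next lemma supplies every empirical estimate that we need. Fix an integer $m$ with $n/(2r)\le m\le n$. Let $(X_{ji},\xi_{ji})$, for $j\le r$ and $i\le m$, be i.i.d. with law $P\otimes N(0,1)$. Define the random measures
$$Q_j=\frac1m\sum_{i=1}^m\delta_{X_{ji}},\qquad \Gamma_j=\frac1m\sum_{i=1}^m\xi_{ji}\,\delta_{X_{ji}} .$$

**Lemma 2 (maximal inequality).** *Let $1\le k\le r$ and $p\in[2,\infty]$. Let $\mathcal F$ be an $a$-small class on $S^k$ with $\|F\|_p<\infty$, and put $\sigma=\max_f\|f\|_2$. Let $\Lambda=\Lambda_1\otimes\dots\otimes\Lambda_k$, where each $\Lambda_j$ is either $\Gamma_j$ or $Q_j-P$. Then*
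$$\mathbb E\max_{f\in\mathcal F}|\Lambda f|\lesssim\Big(\frac Kn\Big)^{k/2}\min\Big\{\|F\|_2,\ \ \sigma+\frac{K^{1/2}\|F\|_p}{n^{1/2-1/p}}\Big\}.$$
*In this lemma the constants may also depend on $a$. We apply it only with $a\le8$.*

*Proof.* Put $Q=Q_1\otimes\dots\otimes Q_k$. We first show, for any base space $(S,P)$ and assuming only that $F$ is integrable, that
$$\mathbb E\max_f|\Lambda f|\lesssim(K/n)^{k/2}\;\mathbb E\Big[\max_f\|f\|_Q+n^{-1}\|F\|_Q\Big].\tag{1}$$
Apply (F1) to each factor $Q_j-P$ in turn, conditionally on the other samples. This reduces (1) to the case $\Lambda=\Gamma:=\Gamma_1\otimes\dots\otimes\Gamma_k$. Now fix all the points $X_{ji}$.

For $s\ge2$ and any real array $(c_{i_1\dots i_k})$,
$$\Big\|\sum c_{i_1\dots i_k}\,\xi_{1i_1}\cdots\xi_{ki_k}\Big\|_{L^s}^2\le s^k\sum c_{i_1\dots i_k}^2 .$$
Indeed, write the sum as $\sum_i\xi_{ki}T_i$. Given the $T_i$, it is normal with variance $\sum_iT_i^2$. So the left side is at most $s\|\sum_iT_i^2\|_{L^{s/2}}\le s\sum_i\|T_i\|_{L^s}^2$, and induction on $k$ applies. In particular,
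$$\|\Gamma f\|_{L^s}\le(s/m)^{k/2}\|f\|_Q .$$

Take an $(n^{-r},Q)$-net $\mathcal N$ with $|\mathcal N|\le e^{a(r+1)K}$, and let $s=2K$. Then
$$\mathbb E_\xi\max_{f\in\mathcal N}|\Gamma f|\le|\mathcal N|^{1/s}\max_f\|\Gamma f\|_{L^s}\lesssim(K/n)^{k/2}\max_f\|f\|_Q .$$
By Cauchy–Schwarz,
$$|\Gamma(f-f')|\le\|f-f'\|_Q\prod_{j\le k}\Big(\frac1m\sum_i\xi_{ji}^2\Big)^{1/2},$$
and the product has mean at most 1. Passing from $\mathcal N$ to $\mathcal F$ therefore costs at most $n^{-r}\|F\|_Q$. Since $n^{-r}\le(K/n)^{k/2}n^{-1}$, this proves (1).

The first bound of the lemma follows from (1), because $\|f\|_Q\le\|F\|_Q$ and $\mathbb E\|F\|_Q\le\|F\|_2$.

For the second bound, split the index set $(\mathbb Z/m\mathbb Z)^k$ into the cosets of its diagonal. Within a coset no sample point is used twice. So $Q$ is an average of measures, each distributed as the empirical measure $R$ of $m$ i.i.d. points $Y_1,\dots,Y_m$ from $P^k$. Hence
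$$\mathbb E\max_f\|f\|_Q^2\le B:=\mathbb E\max_f Rf^2<\infty .$$
Put $M=\max_iF(Y_i)$ and $w=(K/n)\,\mathbb EM^2$. By Lemma 1(b), we may apply (1) with one factor, on the base space $(S^k,P^k)$, to the class $\{f^2\}$. Since $\|f^2\|_R\le M\|f\|_R$ and $\|F^2\|_R\le M^2$, Cauchy–Schwarz gives
$$B\le\sigma^2+\mathbb E\max_f|(R-P^k)f^2|\le\sigma^2+C\big(\sqrt{wB}+w\big).$$
Thus $B\lesssim\sigma^2+w$. Finally, $\mathbb EM^2\le n^{2/p}\|F\|_p^2$, so
$$\mathbb E\max_f\|f\|_Q\lesssim\sigma+K^{1/2}n^{1/p-1/2}\|F\|_p .$$
The right side also dominates $n^{-1}\mathbb E\|F\|_Q$. Inserting this in (1) completes the proof. $\square$

**Lemma 3 (Gaussian comparison).** *Let $Y,Y'$ be centered Gaussian vectors in $\mathbb R^N$ whose covariance matrices differ entrywise by at most $\Delta$. Then*
$$d\big(\max_jY_j,\ \max_jY_j'\big)\le2\sqrt{3\Delta(1+\log N)} .$$

*Proof.* Let $\varphi$ be 1-Lipschitz and let $\tau>0$. The function $\varphi_\tau(t)=\mathbb E\varphi(t+\tau\xi_1)$ satisfies $|\varphi_\tau-\varphi|\le\tau$, $|\varphi_\tau'|\le1$ and
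$$|\varphi_\tau''(t)|=\tau^{-1}\big|\mathbb E[\xi_1\varphi'(t+\tau\xi_1)]\big|\le\tau^{-1}.$$
The function $L(y)=\tau\log\sum_je^{y_j/\tau}$ is within $\tau\log N$ of $\max_jy_j$. Its gradient $(\pi_j)$ is a probability vector, and $\partial_{jl}L=(\pi_j1_{j=l}-\pi_j\pi_l)/\tau$. Hence $\Psi=\varphi_\tau\circ L$ satisfies $\sum_{j,l}|\partial_{jl}\Psi|\le3/\tau$. By (F3),
$$\big|\mathbb E\varphi(\max_jY_j)-\mathbb E\varphi(\max_jY_j')\big|\le2\tau(1+\log N)+\frac{3\Delta}{2\tau}.$$
Take the infimum over $\tau$ and use (F4). $\square$

## 4. Proof of Theorem 1

### Step 1. The coupling, and reduction to a finite class

Let $\Phi$ be the distribution function of $Z$. Let $\Phi_X$ be that of $Z^\sharp$ given $X$, obtained by integrating over $\xi$. By Fubini's theorem, $\Phi_X(t)$ is jointly measurable in $(X,t)$. Define
$$\tilde Z=\Phi^{-1}\big((1-U)\,\Phi_X(Z^\sharp-)+U\,\Phi_X(Z^\sharp)\big).$$
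By (F4), applied for fixed $X$, we have $\mathcal L(\tilde Z\mid X)=\mathcal L(Z)$ and
$$\mathbb E|Z^\sharp-\tilde Z|=\mathbb E\int_{\mathbb R}|\Phi_X-\Phi| .\tag{2}$$

It suffices to bound the right side of (2) for finite $\mathcal H$. Indeed, by (PM), dominated convergence and the continuity of $W$, neither supremum changes when $\mathcal H$ is replaced by $\mathcal H'$. Along finite classes increasing to $\mathcal H'$, the two maxima increase to $Z^\sharp$ and $Z$. Their distribution functions therefore converge pointwise to $\Phi_X$ and $\Phi$, and Fatou's lemma applies. Each finite subclass satisfies the hypotheses with the same envelope and constants.

So let $\mathcal H$ be finite. Put $\bar\xi=n^{-1}\sum_i\xi_i$. Since $U_n(h)$ is the mean of the $\hat g_i(h)$,
$$\mathbb U^\sharp(h)=\frac1{\sqrt n}\sum_i(\xi_i-\bar\xi)\,\hat g_i(h)=W_n(h_1)+E_n(h),$$
where
$$W_n(g)=\frac1{\sqrt n}\sum_i(\xi_i-\bar\xi)\,g(X_i),\qquad E_n(h)=\frac1{\sqrt n}\sum_i(\xi_i-\bar\xi)\,\rho_i(h).$$
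Let $d_X$ be the distance $d$ between the conditional law of $\max_{\mathcal G}W_n$ given $X$ and the law of $Z$. By (2) and the triangle inequality for $d$,
$$\mathbb E|Z^\sharp-\tilde Z|\le\mathbb E\max_h|E_n(h)|+\mathbb E\,d_X .\tag{3}$$

### Step 2. The jackknife error

The variable $\bar\xi$ is centered and independent of $\big(X,(\xi_i-\bar\xi)_{i\le n}\big)$. By Jensen's inequality,
$$\mathbb E\max_h|E_n(h)|\le\sqrt n\;\mathbb E\max_h|T(h)|,$$
where
$$T(h)=\frac1n\sum_i\xi_i\rho_i(h)=\frac1{|I_{n,r}|}\sum_{I_{n,r}}\xi_{i_1}\{h(X_{i_1},\dots,X_{i_r})-h_1(X_{i_1})\}.$$

Fix disjoint sets $B_1,\dots,B_r\subset\{1,\dots,n\}$ of size $m=\lfloor n/r\rfloor$. For a permutation $\pi$, let $T_\pi(h)$ be the average of the same summand over $\pi B_1\times\dots\times\pi B_r$. A uniform permutation sends each tuple of distinct indices to a uniform element of $I_{n,r}$. Hence $T$ is the average of the $T_\pi$. Each $T_\pi$ has the law of the process
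$$h\longmapsto\big[\Gamma_1\otimes(Q_2\otimes\dots\otimes Q_r-P^{r-1})\big]h .$$
Substitute $Q_j=P+(Q_j-P)$, expand, and use the symmetry of $h$. This gives
$$\mathbb E\max_h|T(h)|\le\sum_{k=2}^r\binom{r-1}{k-1}\,\mathbb E\max_h\Big|\big[\Gamma_1\otimes(Q_2-P)\otimes\dots\otimes(Q_k-P)\big]h_k\Big| .$$
By Lemma 1(a), Lemma 2 applies to each term. Use its second bound with $p=q$ for $k=2$, and its first bound for $k\ge3$. We obtain
$$\mathbb E\max_h|E_n(h)|\lesssim\frac{\sigma_{\mathfrak h}K}{n^{1/2}}+\frac{b_{\mathfrak h}K^{3/2}}{n^{1-1/q}}+\chi_n .\tag{4}$$

### Step 3. The two Gaussian processes

Fix $X$, and let $P_n$ be its empirical measure. Then $W_n$ is centered Gaussian with covariance $\operatorname{Cov}_{P_n}$. Put
$$\mu=P+P_n,\qquad \Delta=\max_{g,g'\in\mathcal G}\big|\operatorname{Cov}_{P_n}(g,g')-\operatorname{Cov}_P(g,g')\big| .$$
By Lemma 1(a), for each $j\ge1$ the class $\mathcal G$ has an $(n^{-j},\mu)$-net $\mathcal N_j$ with $\log|\mathcal N_j|\le2(j+1)K$.

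Let $Y$ be either $W_n$ or $W$. In both cases $\operatorname{Var}(Y(g)-Y(g'))\le\|g-g'\|_\mu^2$. Match each member of $\mathcal N_{j+1}$ with a nearest member of $\mathcal N_j$. Then (F2) gives
$$\mathbb E\big[\max_{\mathcal N_{j+1}}Y-\max_{\mathcal N_j}Y\big]\le2n^{-j}\|G\|_\mu\sqrt{(j+2)K}.$$
Since $\mathcal G$ is finite, $\max_{\mathcal N_j}Y=\max_{\mathcal G}Y$ almost surely for large $j$. Summing over $j$ shows that the nonnegative variable $\max_{\mathcal G}Y-\max_{\mathcal N_1}Y$ has mean $\lesssim K^{1/2}\|G\|_\mu/n$. Applying Lemma 3 on $\mathcal N_1$, we conclude that
$$d_X\lesssim\sqrt{K\Delta}+K^{1/2}\|G\|_\mu/n .\tag{5}$$

It remains to average over $X$. We have $\mathbb E\|G\|_\mu\le\sqrt2\,b_{\mathfrak g}$. Put
$$D_1=\max_g|(P_n-P)g|,\qquad D_2=\max_{g,g'}|(P_n-P)(gg')| .$$
Since $|Pg|\le\sigma_{\mathfrak g}$, we have $\Delta\le D_2+2\sigma_{\mathfrak g}D_1+D_1^2$.

Apply Lemma 2 with $k=1$ and $m=n$. For $\mathcal G$, use the first bound. For $\{gg'\}$, which is 8-small by Lemma 1, use the second bound with $p=q/2$. By (M), $\|gg'\|_2\le\sigma_{\mathfrak g}b_{\mathfrak g}$ and $\|G^2\|_{q/2}\le b_{\mathfrak g}^2$. Hence
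$$\mathbb ED_1\lesssim b_{\mathfrak g}\sqrt{K/n},\qquad \mathbb ED_2\lesssim\sigma_{\mathfrak g}b_{\mathfrak g}\sqrt{K/n}+\frac{b_{\mathfrak g}^2K}{n^{1-2/q}} .$$
Since $\mathbb E\sqrt\Delta\le(\mathbb ED_2+2\sigma_{\mathfrak g}\mathbb ED_1)^{1/2}+\mathbb ED_1$, inequality (5) yields
$$\mathbb E\,d_X\lesssim\frac{(\sigma_{\mathfrak g}b_{\mathfrak g})^{1/2}K^{3/4}}{n^{1/4}}+\frac{b_{\mathfrak g}K}{n^{1/2-1/q}} .\tag{6}$$

Inserting (4) and (6) in (3) proves Theorem 1, and with it Theorem A. $\blacksquare$
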